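\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{df}{Definition}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lex}{\operatorname{Lex}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\modf}{\text{-}\mathrm{Mod}_f}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\FP}{\mathrm{FP}_\infty}

\begin{document}
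\title[Tensor products without finite length]{Tensor products of rigid abelian categories without finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known results on Deligne's tensor product and on extension of scalars for tensor categories assume that objects have finite length. We show that much of this theory needs only finite dimensional homs. Over a perfect field, every extension of scalars of a tensor category with finite dimensional homs is a tensor category, and its Deligne product with the finitely generated modules over any commutative noetherian algebra exists. If the field is algebraically closed and no object has a dense chain of subobjects, then all its Deligne products exist, and those with tensor categories are rigid. The obstruction to rigidity is located in pairs of parallel morphisms. We also give a symmetric tensor category over $\mathbb C$ that has neither a Deligne product with itself nor an abelian extension of scalars to $\mathbb C(t)$.
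\end{abstract}
\keywords{Deligne tensor product, tensor category, extension of scalars, Kronecker module}
\maketitle

\section{Introduction}

Deligne introduced the tensor product of abelian categories in order to multiply tensor categories. His theory of the fundamental group \cite{Del90} depends on the product of two tensor categories being a third one, and so does a good part of the later literature.

\begin{df}\label{df:tensor}
A \emph{tensor category} over a field $k$ is an essentially small $k$-linear abelian rigid monoidal category with $\End(\one)=k$. \emph{Deligne's tensor product} $A\bullet B$ of $k$-linear abelian categories is the abelian category, if there is one, that receives a universal bilinear functor from $A\times B$ right exact in each variable.
\end{df}

Deligne proved that $A\bullet B$ exists when $A$ and $B$ have finite dimensional homs and objects of finite length \cite[5.13]{Del90}. For tensor categories of this kind over a perfect field he showed that the product is rigid \cite[5.17]{Del90}. L\'opez Franco \cite{LF} completed the existence proof. He also showed that in general $A\bullet B$ exists precisely when Kelly's tensor product $A\boxtimes B$ of finitely cocomplete categories is abelian, and that this can fail. For existence it suffices that one factor satisfies Deligne's conditions; see \cite{CF}.

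The extension of scalars $T_K$ of a tensor category $T$ is its product with the finite dimensional vector spaces over a field $K\supset k$. It is studied in \cite{Del14} and by Coulembier, Etingof, Ostrik and Pauwels \cite{CEOP}. The latter authors investigate whether products and extensions of scalars are always tensor categories, and record that they know of no counterexample. The positive results of these papers concern categories with objects of finite length.

Finite length is not part of Definition \ref{df:tensor}, and it is lost under filtered colimits \cite[2.19]{Del90} and ultraproducts \cite{Har}. In a tensor category it implies that homs are finite dimensional. Coulembier and Sherman \cite[Prop.~A.1]{CS} have recently shown that the converse is false. Our main result says that the weaker condition is enough for much of the theory.

Call an abelian category \emph{scattered} if no object has a chain of subobjects ordered like $\mathbb Q$. Equivalently, it has Krull--Gabriel dimension \cite[\S13.2]{PSL}. This dimension may be any ordinal, and finite length is the case of dimension zero. We write $R\modf$ for the category of finitely presentable $R$-modules.

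\begin{thm}\label{thm:main}
Let $T$ be a tensor category with finite dimensional homs over a perfect field $k$.
\begin{enumerate}
\item For every field extension $K/k$, the category $T_K$ is a tensor category over $K$ with finite dimensional homs.
\item For every commutative noetherian $k$-algebra $R$, Deligne's tensor product $T\bullet R\modf$ exists.
\item Suppose that $k$ is algebraically closed and $T$ is scattered. Then $T\bullet B$ exists for every small abelian category $B$, and it is a tensor category whenever $B$ is.
\end{enumerate}
\end{thm}

No braiding or pivotal structure is assumed. We do not know whether scatteredness can be dropped from (3).

The classical proofs proceed by induction on length. In its place we study \emph{pencils}, that is, pairs of parallel morphisms $X\rightrightarrows X'$. A pencil is \emph{bounded} if the abelian category it generates, which is usually not a full subcategory, has finite dimensional homs and objects of finite length (Definition \ref{df:bounded}). Pencils control the rigidity of products.

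\begin{thm}\label{thm:crit}
Let $T,T'$ be arbitrary tensor categories over an algebraically closed field $k$.
\begin{enumerate}
\item $T_{k(t)}$ is a tensor category if and only if all pencils in $T$ are bounded.
\item If $T\boxtimes T'$ is a tensor category, then in one of $T,T'$ all pencils are bounded. The converse holds if that category is scattered.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} then rests on the following fact, which is false for abelian categories without a tensor product (Remark \ref{rmk:P1}).

\begin{thm}\label{thm:pencil}
In a tensor category with finite dimensional homs over an algebraically closed field, every pencil is bounded.
\end{thm}

The proof uses the monoidal structure twice. Duals bound the number of Kronecker blocks of a pencil by the dimension of a single hom-space. Tensor squares turn a block of infinite size into infinitely many finite ones.

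Some finiteness assumption is needed, even for existence.

\begin{thm}\label{thm:counter}
There is a symmetric tensor category $T$ over $\mathbb C$, in which all short exact sequences split, such that $T\bullet T$ does not exist and $T_{\mathbb C(t)}$ is not abelian.
\end{thm}

Section \ref{sec:back} recalls what we need about Kelly's tensor product and free abelian categories. Section \ref{sec:bounded} introduces bounded diagrams, and Section \ref{sec:pencils} proves Theorem \ref{thm:pencil}. Theorems \ref{thm:crit}, \ref{thm:counter} and \ref{thm:main} are proved, in this order, in Section \ref{sec:exist}. Section \ref{sec:braided} shows that for a braided category the boundedness of all diagrams, from which Theorem \ref{thm:main}(3) is deduced, is also necessary for its conclusion.

\section{Background}\label{sec:back}

Categories and functors are linear over a field $k$. The abelian categories called $A,B,T$ are essentially small, and $\Vect$ is the category of all vector spaces. For a finite dimensional vector space $N$ we write $N^\vee$ for its dual and $N\otimes Z$ for the copower of an object $Z$.

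\subsection{Tensor categories}

An object is \emph{rigid} if it has both duals $X^*$ and ${}^*X$. Our convention is $\Hom(Z\otimes X,Y)\cong\Hom(Z,Y\otimes X^*)$. We have $({}^*X)^*\cong X$ and $(X\otimes Y)^*\cong Y^*\otimes X^*$. In a tensor category the duality functors are exact, $\otimes$ is exact in each variable, and the map
\begin{equation}\label{eq:inj}
\Hom(X,X')\otimes\Hom(Y,Y')\longrightarrow\Hom(X\otimes Y,X'\otimes Y')
\end{equation}
is injective \cite[\S1.2]{CEOP}. In particular a tensor product of non-zero objects is non-zero.

\subsection{Kelly's tensor product}\label{sec:kelly}

Let $L(A,B)=\Lex[A^\op,B^\op;\Vect]$ be the category of bilinear functors left exact in each variable. We use the following facts from \cite{LF}; see also \cite{Kelly,Sch}.
\begin{itemize}
\item $L(A,B)$ is abelian and locally finitely presentable.
\item Its finitely presentable objects form Kelly's tensor product $A\boxtimes B$.
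\item $A\bullet B$ exists if and only if $A\boxtimes B$ is abelian, and then the two agree.
\end{itemize}

Since $k$ is a field, the functors $X\boxtimes Y=A(-,X)\otimes B(-,Y)$ belong to $L(A,B)$. We call them \emph{elementary objects}. They are finitely presentable generators, $X\boxtimes Y$ is exact in each variable, and
\[
\Hom(X\boxtimes Y,X'\boxtimes Y')=A(X,X')\otimes B(Y,Y').
\]

Recall that an object is \emph{coherent} if it is finitely generated and its finitely generated subobjects are finitely presentable. Coherent objects are closed under kernels, cokernels and extensions.

\begin{lemma}\label{l:pres}
Every object of $A\boxtimes B$ is the cokernel of a morphism between elementary objects. The category $A\boxtimes B$ is abelian if and only if every such morphism has a finitely generated kernel in $L(A,B)$, that is, if and only if the elementary objects are coherent.
\end{lemma}
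\begin{proof}
A finite sum of elementary objects is a direct summand of an elementary object. Hence each finitely generated object is a quotient of an elementary one. An epimorphism between finitely presentable objects has finitely generated kernel, and the first claim follows.

If $A\boxtimes B$ is abelian, its inclusion in $\Ind(A\boxtimes B)=L(A,B)$ is exact, so the kernels in question are finitely presentable. Conversely, if the elementary objects are coherent, then $A\boxtimes B$ is the category of coherent objects by the first claim.
\end{proof}

Suppose now that $A$ and $B$ are rigid monoidal. Then $L(A,B)$ has a monoidal structure, cocontinuous in each variable and computed factorwise on elementary objects. It restricts to $A\boxtimes B$. Elementary objects are rigid. Rigid objects and their duals are finitely presentable, because the unit is.

\begin{lemma}\label{l:rigid}
The rigid objects of $L(A,B)$ are closed under extensions and direct summands. If all objects of $A\boxtimes B$ are rigid, then $A\boxtimes B$ is abelian and each of its objects embeds in an elementary object.
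\end{lemma}
\begin{proof}
Call $P$ flat if $P\otimes-$ and $-\otimes P$ are exact. Direct sums of rigid objects are flat, so every object is a quotient of a flat one. By the snake lemma, a short exact sequence with flat quotient therefore stays exact after tensoring with any object. It follows that flat objects are closed under extensions. They are clearly closed under summands.

For the first claim it remains to see that a flat finitely presentable $P$ is rigid. Let $[P,-]$ be the right adjoint of $-\otimes P$. A presentation $P_1\to P_0\to P\to0$ by elementary objects gives $[P,Q]=\ker(Q\otimes P_0^*\to Q\otimes P_1^*)$. By flatness $P\otimes[P,\one]\to[P,P]$ is invertible, so $[P,\one]$ is a dual $P^*$. The other dual is obtained symmetrically.

If all objects of $A\boxtimes B$ are rigid, then $\ker f=(\coker{}^*f)^*$ is finitely presentable for each morphism $f$ in $A\boxtimes B$. The dual of an epimorphism from an elementary object onto ${}^*P$ embeds $P$ in an elementary object.
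\end{proof}

For a commutative noetherian $k$-algebra $R$ put $A_R=A\boxtimes R\modf$. Here $L(A,R\modf)$ is the category of $R$-modules in $\Ind A$. If $T$ is a tensor category and $K$ is a field, then $T_K$ is $K$-linear monoidal with $\End(\one)=K$. By Lemma \ref{l:rigid} it is a tensor category over $K$ as soon as its objects are rigid.

\subsection{Free abelian categories}

\emph{From here on $k$ is algebraically closed, except in Section \ref{sec:existence}.}

Let $\Lambda$ be a finite dimensional algebra. A $\Lambda$-module in an abelian category is an object $M$ with an algebra morphism $\Lambda\to\End(M)$. When no category is mentioned we mean a module in $\Vect$. Let $\Lambda_n$ be the path algebra of the quiver with two vertices and $n$ parallel arrows. A $\Lambda_n$-module is a family $a_1,\dots,a_n\colon X\to X'$, and a pencil is a $\Lambda_2$-module.

Let $\Ab(\Lambda)$ be the category of finitely presented functors $\Lambda\modf\to\Vect$, and let $U$ be the forgetful functor. This category is abelian, and each of its objects is a subquotient of some $U^r$. It is the free abelian category on $\Lambda$: evaluation at $U$ is an equivalence from the exact functors $\Ab(\Lambda)\to C$ to the $\Lambda$-modules in $C$, for each abelian $C$ \cite[\S10.2.7]{PSL}.

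We write $S\mapsto S(M)$ for the exact functor corresponding to $M$, and
\[
\Ann(M)=\{S\in\Ab(\Lambda): S(M)=0\},
\]
which is a Serre subcategory. We have $S(\Theta M)\cong\Theta(S(M))$ for any exact functor $\Theta$. In particular $S(N\otimes Z)\cong S(N)\otimes Z$ for $N\in\Lambda\modf$.

For $N\in\Lambda\modf$, the functors $P_N=\Hom_\Lambda(N,-)$ and $Q_N=N^\vee\otimes_\Lambda-$ belong to $\Ab(\Lambda)$. On modules in any abelian category they are respectively right and left adjoint to $Z\mapsto N\otimes Z$. Given $N,N'\in\Lambda\modf$, a counit and a unit compose to
\begin{equation}\label{eq:ab}
N\otimes P_N(M)\xrightarrow{\ \alpha\ }M\xrightarrow{\ \beta\ }N'\otimes Q_{N'}(M).
\end{equation}
A $\Lambda$-linear morphism $h\colon N\otimes Z\to N'\otimes Z'$ is an element of $\Hom_\Lambda(N,N')\otimes\Hom(Z,Z')$. A linear form $\varphi$ on $\Hom_\Lambda(N,N')$ thus gives a morphism $\varphi(h)\colon Z\to Z'$. Taking $M=U$, let $S_\varphi\in\Ab(\Lambda)$ be the image of $\varphi(\beta\alpha)\colon P_N\to Q_{N'}$. The universal properties of $\alpha$ and $\beta$ give the following.

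\begin{lemma}\label{l:test}
$S_\varphi(M)\ne0$ if and only if some $\Lambda$-linear $h\colon N\otimes Z\to N'\otimes Z'$ with $\varphi(h)\neq0$ factors through $M$.\qed
\end{lemma}

For $N$ indecomposable let $\varepsilon\colon\End_\Lambda(N)\to k$ be the residue map, and put $S_N=S_\varepsilon$. Then $S_N(N)=k$, and $S_N$ vanishes on the other finite dimensional indecomposables. So $S_N$ is a simple object with endomorphism algebra $k$. These are Auslander's simple functors \cite{Aus}. One should think of $S_N(M)$ as the multiplicity of $N$ in $M$.

\subsection{Pure-injective modules}

A morphism of modules is a \emph{pure monomorphism} if every $Q_N$ takes it to a monomorphism. A module is \emph{pure-injective} if every pure monomorphism out of it splits. We need two theorems about such modules.

\begin{thm}[Herzog \cite{Her}, Krause \cite{Kra}]\label{thm:HK}
Every Serre subcategory of $\Ab(\Lambda)$ is the intersection of the subcategories $\Ann(H)$ that contain it, where $H$ is indecomposable pure-injective.
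\end{thm}

We write $\Supp(M)$ for the set of isomorphism classes of indecomposable pure-injective $H$ with $\Ann(M)\subset\Ann(H)$.

\begin{thm}[see \cite{Pre,Rin}]\label{thm:Kron}
Up to an invertible linear change of the two arrows, an infinite dimensional indecomposable pure-injective pencil $H$ is $(1,t)\colon V\rightrightarrows V$, where $V$ is one of
\[
k[[t]]\ \text{(adic)},\qquad k[t,t^{-1}]/k[t]\ \text{(Pr\"ufer)},\qquad k(t)\ \text{(generic)}.
\]
The generic pencil $G$ is unique up to isomorphism, and $\Ann(H)\subset\Ann(G)$ in all cases.
\end{thm}

Let $\Pi_n$ be the pencil $(t_2,t_1)\colon k[t_1,t_2]_n\rightrightarrows k[t_1,t_2]_{n+1}$ between spaces of homogeneous polynomials, for $n\geq-1$. By Kronecker's classification the $\Pi_n$ are indecomposable, and a finite dimensional pencil in which every non-trivial linear combination of the arrows is injective is a direct sum of them.

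\section{Bounded diagrams in abelian categories}\label{sec:bounded}

\begin{df}\label{df:bounded}
For a $\Lambda$-module $M$ in an abelian category $C$, put $\gen M=\Ab(\Lambda)/\Ann(M)$. It comes with a faithful exact functor to $C$. We call $M$ \emph{bounded} if $\gen M$ has finite dimensional homs and objects of finite length.
\end{df}

Equivalently, $U$ has finite length in $\gen M$ and the simple objects of $\gen M$ have endomorphism algebra $k$. In that case $\gen M\simeq\Gamma\modf$ for a finite dimensional algebra $\Gamma$, by \cite[2.14, 2.17]{Del90}, because all objects are subquotients of sums of copies of $U$. Finite dimensional modules are clearly bounded.

\begin{lemma}\label{l:bounded}
Let $M,M'$ be $\Lambda$-modules in abelian categories.
\begin{enumerate}
\item If $M$ is bounded and $\Ann(M)\subset\Ann(M')$, then $M'$ is bounded.
\item If $M$ is unbounded, the Serre subcategory $\mathscr S$ generated by $\Ann(M)$ and all the $S_N$ does not contain $U$.
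\item If a pencil $(a,b)$ is bounded and $a$ is invertible, then $ba^{-1}$ is algebraic over $k$.
\item If a pencil $M$ is unbounded, then $\Ann(M)\subset\Ann(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a Serre quotient a simple object either becomes zero or stays simple with the same endomorphisms. This gives (1). It also gives (2), since an object of $\mathscr S$ has a finite filtration whose quotients lie in $\Ann(M)$ or are of the form $S_N$.

For (3), a faithful exact functor reflects isomorphisms, so $ba^{-1}$ comes from a finite dimensional endomorphism algebra.

For (4), by (2) and Theorem \ref{thm:HK} there is an indecomposable pure-injective $H$ with $\mathscr S\subset\Ann(H)$. It is infinite dimensional because all the $S_N$ vanish on it. Now apply Theorem \ref{thm:Kron}.
\end{proof}

The next proof adapts the way in which generic modules are obtained from Krull--Gabriel dimension in \cite{Her,Kra2}.

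\begin{prop}\label{prop:scattered}
Let $A$ be a scattered abelian category in which all pencils are bounded. Then every module in $A$ over a finite dimensional algebra is bounded.
\end{prop}
\begin{proof}
Suppose that the $\Lambda$-module $M$ is unbounded. A Serre subcategory of $\Ab(\Lambda)$ is proper exactly when it omits $U$. By Lemma \ref{l:bounded}(2) and Zorn's lemma, there is a maximal proper Serre subcategory $\mathscr M$ containing $\Ann(M)$ and all the $S_N$. Put $C=\Ab(\Lambda)/\mathscr M$.

We claim that $C$ has a simple object. Otherwise, whenever $U_0\subset U_1\subset U$ satisfy $U_1/U_0\notin\mathscr M$, there is an intermediate $U_{1/2}$ with neither $U_{1/2}/U_0$ nor $U_1/U_{1/2}$ in $\mathscr M$. Starting with $0\subset U$ and iterating, we get a chain indexed by the dyadic rationals in $[0,1]$. Its quotients are not in $\Ann(M)$, so evaluation at $M$ gives a dense chain of subobjects in $A$. This is excluded.

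The objects of finite length therefore form a non-zero Serre subcategory of $C$. By maximality it is all of $C$.

Let $x$ be an endomorphism of a simple object of $C$. By the construction of Serre quotients, there is a pencil $\Sigma=(a,b)$ in $\Ab(\Lambda)$ whose image $\overline\Sigma$ in $C$ is isomorphic to $(1,x)$. Evaluation at $M$ gives a pencil $\Sigma(M)$ in $A$, which is bounded. As $\Ann(M)\subset\mathscr M$, we have $\Ann(\Sigma(M))\subset\Ann(\overline\Sigma)$ in $\Ab(\Lambda_2)$. By Lemma \ref{l:bounded}(1) and (3), $x$ is algebraic. It lies in a division algebra, so $x\in k$.

Consequently $C\simeq\Gamma\modf$ for a non-zero finite dimensional algebra $\Gamma$. The exact functor $\Ab(\Lambda)\to\Gamma\modf\to\Vect$ is evaluation at a non-zero finite dimensional $\Lambda$-module, and all the $S_N$ vanish on this module. This is absurd for $N$ one of its indecomposable summands.
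\end{proof}

\section{Pencils in tensor categories}\label{sec:pencils}

Let $T$ be a tensor category. For $\Lambda$-modules $M,M'$ in $T$, the functor $Z\mapsto\Hom_\Lambda(Z\otimes M',M)$ is represented by a subobject
\[
\mathcal H(M',M)\subset M\otimes M'^*,
\]
namely a finite intersection of kernels. Put $\mathcal H=\mathcal H(M',M)$. Since $\mathcal H\otimes-$ is exact, applying $S\in\Ab(\Lambda)$ to the universal morphism gives $\mathcal H\otimes S(M')\to S(M)$. We write its transpose as
\[
\pi_S\colon\mathcal H\longrightarrow S(M)\otimes S(M')^*.
\]

\begin{lemma}\label{l:density}
Let $N_1,\dots,N_r$ be pairwise non-isomorphic finite dimensional indecomposable modules. Then the $\pi_{S_{N_j}}$ are the components of an epimorphism
\[
\mathcal H(M',M)\longrightarrow\bigoplus_{j=1}^r S_{N_j}(M)\otimes S_{N_j}(M')^*.
\]
\end{lemma}
\begin{proof}
Fix $j$, and put $N=N_j$ and $Z=P_N(M)\otimes Q_N(M')^*$. The $\Lambda$-linear morphism
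\[
Z\otimes M'\xrightarrow{\ \beta\ }N\otimes\bigl(Z\otimes Q_N(M')\bigr)\xrightarrow{\ \mathrm{ev}\ }N\otimes P_N(M)\xrightarrow{\ \alpha\ }M
\]
corresponds to some $\iota\colon Z\to\mathcal H$. For $i\neq j$ we have $S_{N_i}(N)=0$, so $\pi_{S_{N_i}}\iota=0$. It remains to see that $\pi_{S_N}\iota$ is an epimorphism.

Since $S_N(N)=k$, applying $S_N$ to $\alpha$ and $\beta$ gives morphisms
\[
p\colon P_N(M)\to S_N(M),\qquad q\colon S_N(M')\to Q_N(M'),
\]
and $\pi_{S_N}\iota=p\otimes q^*$. By the triangle identities, $P_N(\alpha)$ is a split epimorphism and $Q_N(\beta)$ is a split monomorphism. As $S_N$ is a quotient of $P_N$ and a subobject of $Q_N$, it follows that $p$ is an epimorphism and $q$ a monomorphism. Hence $p\otimes q^*$ is an epimorphism.
\end{proof}

\begin{prop}\label{prop:finite}
If $T$ has finite dimensional homs and $M$ is a $\Lambda$-module in $T$, then $S_N(M)\neq0$ for only finitely many $N$, up to isomorphism.
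\end{prop}
\begin{proof}
Let $N_1,\dots,N_r$ be pairwise non-isomorphic with $W_j=S_{N_j}(M)\ne0$, and put $W=\bigoplus_jW_j\otimes W_j^*$. By Lemma \ref{l:density} there is an epimorphism $\mathcal H(M,M)\to W$.

The functor ${}^{**}(-)$ is covariant and exact. So the same lemma, with $M'={}^{**}M$, gives an epimorphism $\mathcal H({}^{**}M,M)\to\bigoplus_jW_j\otimes{}^*W_j$. Its dual is a monomorphism $W\to\mathcal H({}^{**}M,M)^*$. Therefore
\[
r\leq\dim\End(W)\leq\dim\Hom\bigl(\mathcal H(M,M),\mathcal H({}^{**}M,M)^*\bigr),
\]
and the last number depends only on $M$.
\end{proof}

For pencils $M_i=(a_i,b_i)\colon X_i\rightrightarrows X_i'$, in $T$ or in $\Vect$, define
\[
M_1\odot M_2=(a_1\otimes b_2,\ b_1\otimes a_2)\colon X_1\otimes X_2\rightrightarrows X_1'\otimes X_2'.
\]
This is a bilinear functor. For finite dimensional pencils $N_i$ it satisfies
\[
(N_1\otimes Z_1)\odot(N_2\otimes Z_2)\cong(N_1\odot N_2)\otimes(Z_1\otimes Z_2).
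\]

\begin{lemma}\label{l:square}
Let $M$ be a pencil in $T$, and let $g\colon N_0\to N_0'$ be a morphism of finite dimensional pencils that factors through some $H\in\Supp(M)$. If the identity of a finite dimensional indecomposable pencil $N$ factors through $g\odot g$, then $S_N(M\odot M)\ne0$.
\end{lemma}
\begin{proof}
Write the composite \eqref{eq:ab} for $N_0,N_0'$ as $\beta\alpha=\sum_sg_s\otimes z_s$, with $g_s\colon N_0\to N_0'$ and the $z_s$ linearly independent. If a linear form $\varphi$ kills all the $g_s$, then $S_\varphi(M)=0$. Then $S_\varphi(H)=0$, and so $\varphi(g)=0$ by Lemma \ref{l:test}. Thus $g$ is a linear combination of the $g_s$.

Choose $u,v$ with $v(g\odot g)u=1_N$. The scalars $c_{ss'}=\varepsilon\bigl(v(g_s\odot g_{s'})u\bigr)$ are then not all zero. The morphism $h=(v\otimes1)(\beta\odot\beta)(\alpha\odot\alpha)(u\otimes1)$ factors through $M\odot M$, and
\[
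\varepsilon(h)=\sum_{s,s'}c_{ss'}\,z_s\otimes z_{s'}.
\]
This is non-zero by \eqref{eq:inj}. Lemma \ref{l:test} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pencil}]
Let $M$ be a pencil. We first show that $\Supp(M)$ contains no adic or Pr\"ufer pencil $H$. Suppose it does. After a linear change of the arrows of $M$, we may assume that $H$ is exactly as in Theorem \ref{thm:Kron}.

Let $H$ be adic, and fix $n\ge0$. Let $N_0\subset H$ consist of the polynomials of degree at most $n$ in the source and at most $n+1$ in the target. Put $N_0'=H/t^{n+2}H$, and let $g$ be the composite $N_0\to H\to N_0'$. Write $t_1,t_2$ for the variables in the two factors of $H\odot H$, so that its arrows are multiplication by $t_2$ and $t_1$. Inclusion of homogeneous polynomials defines $u\colon\Pi_n\to N_0\odot N_0$. Projection onto degree $n$ in the source and degree $n+1$ in the target defines $v\colon N_0'\odot N_0'\to\Pi_n$. We have $v(g\odot g)u=1$. By Lemma \ref{l:square}, $S_{\Pi_n}(M\odot M)\ne0$ for all $n$, contradicting Proposition \ref{prop:finite}.

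The Pr\"ufer pencil is the continuous dual of the adic one, so the transpose $g^\vee$ factors through it. The identity of $\Pi_n^\vee$ factors through $g^\vee\odot g^\vee$, and we reach the same contradiction.

A finite dimensional $N\in\Supp(M)$ has $S_N(M)\neq0$, because $S_N(N)\neq0$. By Proposition \ref{prop:finite} and Theorem \ref{thm:Kron}, $\Supp(M)$ thus consists of finitely many finite dimensional pencils and possibly $G$. For $S\in\Ab(\Lambda_2)$ put
\[
\ell(S)=\sum_{H\in\Supp(M)}\dim S(H),
\]
where the dimension of $S(G)$ is taken over $k(t)$. This is a natural number, additive on short exact sequences. By Theorem \ref{thm:HK} it vanishes exactly on $\Ann(M)$. So the objects of $\gen M$ have finite length. The homs of $\gen M$ are finite dimensional because $\gen M\to T$ is faithful.
\end{proof}

\begin{rmk}\label{rmk:P1}
The category of coherent sheaves on $\mathbb P^1$ is noetherian with finite dimensional homs. Its pencil $\mathcal O\rightrightarrows\mathcal O(1)$ has generic fibre $G$, so it is unbounded by Lemma \ref{l:bounded}(1) and (3). By Theorem \ref{thm:pencil}, this category has no faithful exact functor to a tensor category with finite dimensional homs.
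\end{rmk}

\section{On the existence and rigidity of Deligne's tensor product}\label{sec:exist}

We now relate boundedness to morphisms between elementary objects. The first proposition is a local form of the reduction to finite dimensional algebras used in \cite{Del90,LF}.

\begin{prop}\label{prop:good}
Let $f=\sum_{i=1}^na_i\boxtimes b_i\colon X\boxtimes Y\to X'\boxtimes Y'$ in $L(A,B)$, and suppose that the $\Lambda_n$-module $(a_1,\dots,a_n)$ is bounded. Then $\ker f$ and $\coker f$ have finite filtrations with elementary quotients.
\end{prop}
\begin{proof}
There are a finite dimensional algebra $\Gamma$, an exact functor $F\colon\Gamma\modf\to A$ and parallel morphisms $\tilde a_i$ with $F(\tilde a_i)=a_i$. Let $B^\Gamma$ be the abelian category of $\Gamma$-modules in $B$. The object $F(\Gamma)$ is a right $\Gamma$-module. So for $W\in B^\Gamma$ we can form the bar complex
\[
C_m(W)=\Gamma^{\otimes m}\otimes\bigl(F(\Gamma)\boxtimes W\bigr),\qquad m\ge0,
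\]
whose terms are exact functors of $W$. Put $\Phi(W)=H_0(C(W))$.

Let $W=V\otimes Z$ with $V\in\Gamma\modf$ and $Z\in B$. Then $C(W)$ is the image of the bar resolution of $V$ under the exact functor $F(-)\boxtimes Z$. It has no higher homology, and $\Phi(W)=F(V)\boxtimes Z$.

A general $W$ has a finite filtration with quotients of this form. Indeed, the radical of $\Gamma$ is nilpotent, and the quotient by it is a product of matrix algebras over $k$. Hence no $C(W)$ has higher homology. So $\Phi$ is exact, and each $\Phi(W)$ has a finite filtration with elementary quotients. Since $f=\Phi(\sum_i\tilde a_i\otimes b_i)$, the result follows.
\end{proof}

For the opposite direction we need exact functors that detect the generic pencil.

\begin{lemma}\label{l:points}
\begin{enumerate}
\item If $M$ is an unbounded pencil in $A$, there is an exact functor $\Theta\colon A\to\Vect$ such that $G$ is a direct summand of $\Theta M$.
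\item Given exact functors $\Theta\colon A\to\Vect$ and $\Theta'\colon B\to\Vect$, there is an exact functor $L(A,B)\to\Vect$ taking $X\boxtimes Y$ to $\Theta X\otimes\Theta'Y$, naturally in $X$ and $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{l:bounded}(4), $S\mapsto S(G)$ is an exact functor on $\gen M$. It is therefore represented by an object $E$ of $\Ind(\gen M^\op)$. Embed the image of $E$ in $\Ind(A^\op)$ into an injective object $I$. Then $\Theta=\Hom(-,I)$ is an exact covariant functor on $A$. Since $\gen M\to A$ is faithful, the natural maps
\[
S(G)=\Hom(S,E)\longrightarrow\Hom(S(M),I)=S(\Theta M)
\]
are injective. So $G\to\Theta M$ is a pure monomorphism, and it splits.

(2) The functor $V\mapsto\Hom_k(\Theta(-)\otimes\Theta'(-),V)$ takes values in $L(A,B)$, because $\Theta$ and $\Theta'$ are right exact. As they are left exact, they are filtered colimits of representable functors $A(X_i,-)$ and $B(Y_j,-)$. Our functor then has the left adjoint $P\mapsto\varinjlim P(X_i,Y_j)$. This is right exact as a left adjoint, and left exact by the formula. It has the required values on elementary objects.
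\end{proof}

For pencils $M=(a,b)$ in $A$ and $M'=(a',b')$ in $B$, put
\[
D(M,M')=\coker(a\boxtimes b'-b\boxtimes a')\in A\boxtimes B.
\]
We use the same notation for pencils of vector spaces, with $\otimes$ in place of $\boxtimes$.

\begin{prop}\label{prop:bad}
If $M$ and $M'$ are unbounded, then $D(M,M')$ does not embed in an elementary object.
\end{prop}
\begin{proof}
Suppose that it embeds in $Z\boxtimes Z'$. The embedding is induced by a morphism $\omega=\sum_ic_i\boxtimes d_i$ with $\omega\circ(a\boxtimes b'-b\boxtimes a')=0$. Let $V_1$ be the span of the $c_i$, and put $V_0=V_1a+V_1b$. Then $N=(V_0^\vee\rightrightarrows V_1^\vee)$ is a finite dimensional pencil with a tautological morphism $M\to N\otimes Z$. In the same way the $d_i$ give $M'\to N'\otimes Z'$.

The equation for $\omega$ says that $\sum_ic_i\otimes d_i$ is a linear form on $D(N,N')$. Thus the embedding factors through
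\[
D(M,M')\longrightarrow D(N,N')\otimes(Z\boxtimes Z'),
\]
which must be a monomorphism.

Choose $\Theta,\Theta'$ for $M,M'$ by Lemma \ref{l:points}(1), and apply the exact functor of Lemma \ref{l:points}(2). We obtain morphisms $G\to N\otimes\Theta Z$ and $G\to N'\otimes\Theta'Z'$ that induce an injection
\[
D(G,G)\longrightarrow D(N,N')\otimes\Theta Z\otimes\Theta'Z'.
\]
Now $D(G,G)\neq0$, since multiplication maps it onto $k(t)$. Composing with suitable linear forms on $\Theta Z$ and $\Theta'Z'$, we find morphisms $G\to N$ and $G\to N'$ that induce a non-zero map $D(G,G)\to D(N,N')$. Their images $J,J'$ therefore satisfy $D(J,J')\neq0$.

Every non-trivial linear combination of the arrows of $G$ is surjective, so the same holds in $J$ and $J'$. Hence $J^\vee$ and $J'^\vee$ are direct sums of pencils $\Pi_n$. On each pair of summands, the transpose of the map defining $D(J,J')$ is multiplication by the polynomial $t_2t_1'-t_1t_2'$, which is injective. So $D(J,J')=0$, a contradiction.
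\end{proof}

\begin{lemma}\label{l:kt}
If all pencils in $A$ are bounded, every object of $A_{k(t)}$ has a finite filtration with quotients $Y\boxtimes k(t)$, $Y\in A$.
\end{lemma}
\begin{proof}
The elementary objects are those of the form $Y\boxtimes k(t)$. After clearing denominators, Lemma \ref{l:pres} presents any object as the cokernel of some $\sum_{j=0}^df_jt^j$, with $f_j\colon X\to X'$ and $d\geq1$. This is also the cokernel of the morphism $X^d\boxtimes k(t)\to(X'\oplus X^{d-1})\boxtimes k(t)$ given by
\[
(x_0,\dots,x_{d-1})\mapsto\Bigl(\sum_{j<d}f_jx_j+tf_dx_{d-1},\ x_1-tx_0,\ \dots,\ x_{d-1}-tx_{d-2}\Bigr).
\]
This morphism has the form $a\boxtimes1+b\boxtimes t$, so Proposition \ref{prop:good} applies.
\end{proof}

\begin{cor}\label{cor:scattered}
Let $A$ be a scattered abelian category in which all pencils are bounded. Then $A\bullet B$ exists for every $B$. It is a tensor category if $A$ and $B$ are.
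\end{cor}
\begin{proof}
By Proposition \ref{prop:scattered}, Proposition \ref{prop:good} applies to every morphism between elementary objects. The kernels are therefore finitely generated, and Lemma \ref{l:pres} gives existence. For tensor categories the cokernels are rigid by Lemma \ref{l:rigid}, and $\End(\one\boxtimes\one)=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The sufficiency statements follow from Lemmas \ref{l:kt} and \ref{l:rigid} and from Corollary \ref{cor:scattered}.

If $T\boxtimes T'$ is rigid, all its objects embed in elementary objects. By Proposition \ref{prop:bad}, $T$ and $T'$ cannot both contain unbounded pencils. The same argument applies with the $k$-linear category $k(t)\modf$ in place of $T'$. That category contains the pencil $(1,t)$, which is unbounded by Lemma \ref{l:bounded}(3).
\end{proof}

\subsection{A tensor category without a square}

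We use an ultrapower; see \cite{Har} for this construction of tensor categories, which goes back to Deligne.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix a non-principal ultrafilter on $\mathbb N$. Let $T$ be the category of sequences of finite dimensional complex vector spaces, in which sequences of linear maps are identified when they agree on a set in the ultrafilter. It is a symmetric tensor category in which exact sequences split. Its ground field $k$ is the ultrapower of $\mathbb C$. This field is algebraically closed, of characteristic zero and of the cardinality of the continuum, so $k\cong\mathbb C$.

Let $X=(\mathbb C^n)_n$, with the endomorphism $x=(\operatorname{diag}(1,\dots,n))_n$, and put $f=x\boxtimes1-1\boxtimes x$. Suppose that $T\bullet T$ exists. By Lemma \ref{l:pres}, $\ker f$ is then the image of some $\sum_ic_i\boxtimes d_i\colon Z\boxtimes Z'\to X\boxtimes X$. We may take the $d_i$ linearly independent. The equation $\sum_ixc_i\otimes d_i=\sum_ic_i\otimes xd_i$ shows that $x$ preserves the span of the $c_i$. So there is a non-zero polynomial $p$ such that $p(x)\boxtimes1$ kills $\ker f$. But for each integer $m\ge1$ there is a non-zero $e_m\colon\one\to X$ with $xe_m=me_m$, and $e_m\boxtimes e_m$ factors through $\ker f$. Then $p(m)=0$ for all $m$, which is impossible.

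Next let $I_j$ be the pencil $\mathbb C^{j+1}\rightrightarrows\mathbb C^j$ whose arrows $a$ and $b$ omit the first and the last coordinate respectively. Over any field of rational functions in $t$, the kernel of $a-tb$ on $I_j$ is spanned by $(1,t,\dots,t^j)$. It therefore contains no non-zero polynomial vector of degree less than $j$.

The pencil $(I_1\oplus\dots\oplus I_n)_n$ in $T$ has every $I_j\otimes\one$ as a direct summand. If $T_{k(t)}$ were abelian, the kernel of $a-tb$ for this pencil would be the image of a morphism polynomial in $t$, of degree $d$ say. For $j>d$ the component of that morphism in $I_j\otimes\one$ vanishes. Yet the kernel has a non-zero component there, a contradiction.
\end{proof}

\subsection{Existence for finite dimensional homs}\label{sec:existence}

Part (3) of Theorem \ref{thm:main} follows from Theorem \ref{thm:pencil} and Corollary \ref{cor:scattered}. For the other two parts, let $k$ be a perfect field and $T$ a tensor category over $k$ with finite dimensional homs.

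Given a field $K\supset k$, call an object of $T_K$ \emph{filtered} if it has a finite filtration with quotients $Y\boxtimes K$, $Y\in T$.

\begin{prop}\label{prop:fields}
For every field $K\supset k$, each object of $T_K$ is a direct summand of a filtered object, and $T_K$ is a tensor category over $K$ with finite dimensional homs.
\end{prop}
\begin{proof}
Call $K$ \emph{good} if the first assertion holds. Then $T_K$ is a tensor category by Lemma \ref{l:rigid}. Each of its objects is both a quotient and a subobject of an elementary object. So each hom-space embeds in some $T(X,Y)\otimes K$, and the second assertion holds too.

Base change along a field extension is exact and faithful, and it preserves filtered objects. Direct summands of filtered objects are closed under extensions, as one sees by adding complements. We make four observations.

(a) \emph{A directed union of good fields is good.} A presentation of an object involves only finitely many scalars.

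(b) \emph{If $K$ is good and $K'/K$ is finite separable, then $K'$ is good.} By separability, each $Q\in T_{K'}$ is a direct summand of $Q\otimes_KK'$.

(c) \emph{If $K'/K$ is algebraic and $K'$ is good, then $K$ is good.} Let $Q\in T_K$. That $Q\otimes_KK'$ is a summand of a filtered object is witnessed by finitely many finitely presentable objects, morphisms and exact sequences. These are defined over a finite subextension $K''$, and the sequences are exact there by faithfulness. Restricting scalars to $K$ shows that $Q^{[K'':K]}$ is a summand of a filtered object.

(d) \emph{If $K$ is good and algebraically closed, then $K(t)$ is good.} Apply Theorem \ref{thm:pencil} and Lemma \ref{l:kt} to the tensor category $T_K$ over $K$. Each object of $T_{K(t)}$ is then an iterated extension of base changes of objects of $T_K$.

The field $k$ is good and perfect, so its algebraic closure is good by (a) and (b). Let $K$ be good and algebraically closed. A finitely generated extension of $K$ of transcendence degree one is finite separable over a subfield $K(t)$, so it is good by (d) and (b). By (a), the algebraic closure of $K(t)$ is good.

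By induction, all algebraically closed fields of finite transcendence degree over $k$ are good. By (c) all finitely generated extensions of $k$ are good, and by (a) all extensions are.
\end{proof}

This proves Theorem \ref{thm:main}(1).

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Write $L_R$ for the category of $R$-modules in $\Ind T$. We must show that $T_R$ is abelian. By noetherian induction we may assume this for $R/I$ whenever $I\neq0$. The inclusion $L_{R/I}\subset L_R$ preserves finitely presentable objects and is closed under subobjects. Hence the objects of $T_{R/I}$ are coherent in $L_R$.

Suppose that $R$ is not a domain. Each finitely generated $R$-module has a finite filtration with quotients $R/\mathfrak p$, where $\mathfrak p$ is prime and so non-zero. Elementary objects are therefore coherent, and Lemma \ref{l:pres} applies.

Now let $R$ be a domain with fraction field $K$. Say that $Q\in L_R$ is of type $\FP$ if all the functors $\Ext^i(Q,-)$, $i\geq0$, preserve filtered colimits. Such objects are finitely presentable and closed under summands. By the five lemma they have the two-out-of-three property in short exact sequences. By dimension shifting, an object with a left resolution by them is again of type $\FP$.

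The objects of $T$ are of type $\FP$ in the locally coherent category $\Ind T$. The functor $-\boxtimes R$ is exact and left adjoint to the forgetful functor $L_R\to\Ind T$, which is exact and cocontinuous. So each $Y\boxtimes R$ is of type $\FP$.

We claim that every $Q\in T_R$ is of type $\FP$. Put $Q_K=Q\otimes_RK$. Every object of $T_K$ comes from $T_R$, by clearing denominators. By Proposition \ref{prop:fields} we may thus add a summand to $Q$ and assume that $Q_K$ is filtered, in $m$ steps say. We use induction on $m$.

If $m=0$, then $Q$ is killed by some non-zero $r\in R$. As $T_{R/r}$ is abelian, $Q$ has a resolution by objects $Y\boxtimes R/r$. These are of type $\FP$, being cokernels of monomorphisms $Y\boxtimes R\to Y\boxtimes R$.

If $m>0$, let $Y\boxtimes K\to Q_K$ be the first step of the filtration. A non-zero multiple of it comes from a morphism $Y\boxtimes R\to Q$. This is a monomorphism, because $Y\boxtimes R\subset Y\boxtimes K$. Its cokernel is of type $\FP$ by induction, and hence so is $Q$. This proves the claim.

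Finally let $f$ be a morphism between elementary objects. Its source, target and cokernel are of type $\FP$, hence so are its image and its kernel. Lemma \ref{l:pres} shows that $T_R$ is abelian.
\end{proof}

\section{Braided categories}\label{sec:braided}

Let $k$ again be algebraically closed. We obtained Theorem \ref{thm:main}(3) by showing that all modules in $T$ are bounded. In the presence of a braiding nothing is lost in this way.

\begin{prop}
For a braided tensor category $T$ the following are equivalent.
\begin{enumerate}
\item Every module in $T$ over a finite dimensional algebra is bounded.
\item $T\boxtimes T'$ is a tensor category for every tensor category $T'$.
\item $T\boxtimes T$ is a tensor category.
\end{enumerate}
\end{prop}
\begin{proof}
(1) implies (2) by Proposition \ref{prop:good} and Lemmas \ref{l:pres} and \ref{l:rigid}. Clearly (2) implies (3).

Assume (3). The braiding makes the right exact functor $\mu\colon T\boxtimes T\to T$ induced by $\otimes$ monoidal. So $\mu$ commutes with duals, and is therefore exact. Let $M$ be a $\Lambda$-module in $T$, and let $E\subset M\boxtimes M^*$ be the subobject on which the two actions of $\Lambda$ agree. Then $\mu(E)=\mathcal H(M,M)$.

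Write $E$ as the image of $\sum_ic_i\boxtimes d_i\colon Z\boxtimes Z'\to M\boxtimes M^*$, with the $d_i$ linearly independent. For $\lambda\in\Lambda$ we have $\sum_i\lambda c_i\otimes d_i=\sum_ic_i\otimes\lambda^*d_i$. This equation shows that the span $N$ of the $c_i$ is a $\Lambda$-submodule of $\Hom(Z,M)$. It also shows that the morphism $(Z\otimes Z')\otimes M\to M$ given by the epimorphism $Z\otimes Z'\to\mathcal H(M,M)$ factors $\Lambda$-linearly through $N\otimes Z$.

Consequently, if $S(N)=0$ then $\pi_S\colon\mathcal H(M,M)\to S(M)\otimes S(M)^*$ is zero. The identity of $M$ gives a morphism $\one\to\mathcal H(M,M)$, whose composite with $\pi_S$ is the coevaluation of $S(M)$. So $S(M)=0$. Thus $\Ann(N)\subset\Ann(M)$, and $M$ is bounded by Lemma \ref{l:bounded}(1).
\end{proof}

\end{document}
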